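\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\C}{\mathcal{C}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}

\title{Local components of finite braces and simplicity; the Sylow and Hall subbraces of simple left braces\thanks{{\em 2020 MSC:} Primary 16T25, 20D10, 20D20.
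\newline {\em Keywords:} Yang-Baxter equation, brace, simple, Sylow subbrace, Hall subbrace, affine action.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite non-degenerate involutive set-theoretic solutions of the Yang-Baxter equation can be recovered from finite left braces, and every finite left brace is a matched product of its Sylow subbraces. We determine which braces occur as Sylow subbraces, and more generally as Hall subbraces, of finite simple left braces. The answer is a condition on the holomorph of the given brace alone. It comes from a local-global principle: non-trivial finite simple left braces are parametrized by a solvable group $H$ and one affine action for each prime dividing $|H|$, and every such action that satisfies two evident necessary conditions is part of a simple brace. We also determine the quotients of the multiplicative groups of simple left braces by their Fitting subgroups, and we show that infinitely many integers are the order of more simple left braces than groups.
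\end{abstract}

\section{Introduction}

Rump \cite{Rump} introduced braces as an algebraic counterpart of the involutive set-theoretic solutions of the Yang-Baxter equation. The classification of the finite simple ones is a basic open problem of the theory. Each of them is assembled from braces of prime power order, and the aim of this paper is to decide exactly which braces can serve as the pieces. Our method is to separate the primes and then to construct, for every solvable group and every prime, an affine action that has almost no ideals.

Recall that a set-theoretic solution, in the sense of Drinfeld \cite{Dr}, is a map $r\colon X\times X\longrightarrow X\times X$ with
$$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$$
on $X^3$. Write $r(x,y)=(f_x(y),g_y(x))$. The solution is involutive if $r^2=\id$, and non-degenerate if all $f_x$ and $g_y$ are bijective. In that case the group generated by the $f_x$ is a left brace, that is, a set $B$ with an abelian group structure $+$ and a group structure $\cdot$ such that
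$$a(b+c)+a=ab+ac\qquad (a,b,c\in B);$$
see \cite{Rump,CJO14}. Conversely, all the solutions with a given permutation brace $B$ can be written down from $B$ \cite{BCJ}.

The maps $\lambda_a(b)=ab-a$ give an action of $(B,\cdot)$ on $(B,+)$. A left ideal is a $\lambda$-invariant additive subgroup, and an ideal is a left ideal that is normal in $(B,\cdot)$. A nonzero brace is simple if it has no ideals other than $0$ and $B$, and a brace is trivial if $\lambda_a=\id$ for all $a$. The additive subgroup $B^2$ generated by the elements $\lambda_a(b)-b$ is an ideal with trivial quotient, so every additive subgroup that contains $B^2$ is an ideal. If $B$ is finite, then $(B,\cdot)$ is solvable \cite[Theorem 2.15]{ESS}.

A simple left brace of prime power order is trivial of prime order \cite{Rump}. Bachiller \cite{B3} found the first non-trivial finite examples. Bachiller, Ced\'o, Jespers and Okni\'nski obtained large families by iterated matched products \cite{BCJO18} and by asymmetric products \cite{BCJO19}; the latter include multiplicative groups of arbitrarily large derived length. Ced\'o, Jespers and Okni\'nski then showed that, for any finite set of at least two primes, all sufficiently large exponents occur in the orders of simple left braces \cite{CJO20}, and that every finite abelian group embeds in the additive group of one \cite{CJO21}. Restrictions on the order were found by Smoktunowicz \cite{Smok}. For recent work on simple skew braces see \cite{Byott,Dam}. These constructions start from specially chosen braces, and they do not say which other choices are possible.

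For a set of primes $\pi$, the Hall $\pi$-subgroup $B_\pi$ of $(B,+)$ is a left ideal, called the Hall $\pi$-subbrace of $B$. The brace $B$ is an iterated matched product of its Sylow subbraces $B_p$ \cite{B3,BCJO18}. For this reason \cite[Problem 5.1]{BCJO18} proposes the study of braces of prime power order and of their automorphism groups as a key step towards the classification. We will see which of these braces are needed, and what has to take the place of their automorphism groups in general.

The holomorph $\Hol(V)$ of an abelian group $V$ is the group of its affine bijections $v\mapsto c+f(v)$, with $c\in V$ and $f\in\Aut(V)$. We identify the multiplicative group of a left brace $A$ with the regular subgroup of $\Hol(A,+)$ formed by the left multiplications. Every regular subgroup of $\Hol(V)$ arises in this way, and two of them give isomorphic braces if and only if they are conjugate under $\Aut(V)$ (see \cite{CR,GV}).

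\begin{definition}\label{adm}
Let $A$ be a finite left brace. A subgroup $L$ of $\Aut(A,+)$ is admissible if $|L|$ is prime to $|A|$ and the product $AL$ is a solvable subgroup of $\Hol(A,+)$. We write $[A,L]$ for the additive subgroup generated by all $l(a)-a$, with $l\in L$ and $a\in A$.
\end{definition}

For example, a solvable group of brace automorphisms of order prime to $|A|$ is admissible. Our main result, Theorem~\ref{hall}, is the following.

\begin{quote}{\it
A nonzero finite left brace $A$ is isomorphic to a proper Hall subbrace of a finite simple left brace if and only if there is an admissible subgroup $L$ such that $[A,L]$ lies in no proper ideal of $A$. In particular, a brace $P\neq 0$ of prime power order is a Sylow subbrace of a non-trivial finite simple left brace if and only if $P=P^2+[P,L]$ for some admissible $L$.}
\end{quote}

In Section~\ref{local} we write a finite left brace as a fibre product of local components over a solvable group $H$, and we describe its ideals. This gives a parametrization of all non-trivial finite simple left braces (Theorem~\ref{class}). The description of braces one prime at a time is known in other forms \cite{Eis,B3,Rump19}; the closest to ours is the local criterion of Cascella and Vendramin \cite[Lemma 2.3 and Theorem 2.4]{CV}. What we add in this section is the control of ideals and isomorphisms.

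Section~\ref{ample} contains the main construction. For every prime $q$ and every solvable group $H$ that is not a $q$-group, we build a $q$-component whose non-trivial ideals all cover a Sylow $q$-subgroup of $H$. It follows that every component satisfying the evident necessary conditions can be completed to a simple brace (Theorem~\ref{complete}).

In Section~\ref{real} we deduce the main result. If the additive rank of a brace of $p$-power order is less than $p-1$, then the criterion involves only its automorphism group. We also show that the groups $G/F(G)$, with $G$ the multiplicative group of a non-trivial finite simple left brace and $F(G)$ its Fitting subgroup, are exactly the solvable groups whose order has at least two prime divisors. Next we construct $p^{n^3/12-O(n^2)}$ simple left braces of order $3^bp^n$, for suitable fixed $p$ and $b$ and odd $n$. This is more than the number of groups of that order when $n$ is large.

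Finally, Section~\ref{comments} has a remark on skew braces and two problems. We stress that we do not obtain a list of the local components, and so our parametrization is not a list of the simple braces.

\section{Finite braces as fibre products of local components and simplicity}\label{local}

All groups and modules are finite. For a group $X$ we write $\pi(X)$ for the set of primes dividing $|X|$, and $|X|_\pi$ for the $\pi$-part of $|X|$. As usual, $O_\pi(X)$ is the largest normal $\pi$-subgroup, and $O^q(X)$ is the smallest normal subgroup of $q$-power index. For an $X$-module $V$, the subgroup generated by all $gv-v$ is denoted by $[V,X]$. If $X$ is a $p$-group and $V$ is a nonzero $p$-group, then $[V,X]\neq V$.

When a group $E$ acts on an abelian group $V$ by affine maps, we write $g\cdot v=g\cdot 0+\lambda_g(v)$. We regard $V$ as an $E$-module by means of $\lambda$.

\begin{definition}
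Let $E$ be a solvable group. A $\pi$-space for $E$ is an abelian group $V$ of order $|E|_\pi$ on which $E$ acts transitively by affine maps. An ideal of $(E,V)$ is a normal subgroup $J$ of $E$ whose orbit $J\cdot 0$ is a submodule of $V$.
\end{definition}

In a $\pi$-space the stabilizer of $0$ is a Hall $\pi'$-subgroup. Hence the Hall $\pi$-subgroups act regularly, $|J\cdot 0|=|J|_\pi$ for every normal subgroup $J$, and the kernel of the action is $O_{\pi'}(E)$. For a left brace acting on itself by left multiplication, we recover the usual notion of ideal.

\begin{lemma}\label{basic}
Let $V$ be a $\pi$-space for $E$, let $J$ be an ideal and let $U=J\cdot 0$.
\begin{itemize}
\item[(i)] We have $J\cdot v=v+U$ and $\lambda_j(v)-v\in U$, for all $v\in V$ and $j\in J$.
\item[(ii)] The product of $J$ with another ideal is an ideal.
\item[(iii)] If $J$ is a $\pi$-group, then $V/U$ is a $\pi$-space for $E/J$, and every ideal of $(E/J,V/U)$ is the image of an ideal of $(E,V)$ that contains $J$.
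\item[(iv)] If $\pi=\{p\}$, $V=[V,E]$ and $E/J$ is a $p$-group, then $J=E$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=g\cdot 0$. Then $J\cdot v=g\cdot U=v+\lambda_g(U)=v+U$. Since $\lambda_j(v)-v=(j\cdot v-v)-j\cdot 0$, we get (i). If $J'$ is another ideal, then (i) gives $JJ'\cdot 0=J'\cdot 0+U$, which proves (ii).

By (i), $J$ acts trivially on $V/U$. If $J$ is a $\pi$-group, then $|U|=|J|$, so $V/U$ is a $\pi$-space for $E/J$. For a subgroup $J'\supseteq J$, the orbit $J'\cdot 0$ is the full preimage of the orbit of $0$ in $V/U$. This proves (iii). In (iv), the $p$-group $E/J$ acts on $V/U=[V/U,E]$, so $U=V$. Thus $|J|_p=|E|_p$ and $J=E$.
\end{proof}

\begin{definition}
Let $H$ be a solvable group. A $\pi$-component over $H$ is a triple $\C=(E,V,\rho)$, where $\rho\colon E\longrightarrow H$ is an epimorphism whose kernel is a $\pi$-group and $V$ is a $\pi$-space for $E$. We put
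$$\Sigma(\C)=\{\rho(J)\mid J\mbox{ is an ideal of }(E,V)\}.$$
\end{definition}

Let $\pi_1,\dots,\pi_k$ be pairwise disjoint sets of primes whose union contains $\pi(H)$, and let $\C_i=(E_i,V_i,\rho_i)$ be a $\pi_i$-component over $H$. The group
$$G=\{(e_1,\dots,e_k)\in E_1\times\dots\times E_k\mid \rho_1(e_1)=\dots=\rho_k(e_k)\}$$
acts on $V=V_1\oplus\dots\oplus V_k$ by affine maps, componentwise.

\begin{proposition}\label{glue}
With this notation the following hold.
\begin{itemize}
\item[(i)] $G$ acts regularly on $V$. Thus it defines a left brace $B$ with additive group $V$, which we call the fibre product of the $\C_i$.
\item[(ii)] By projection, the ideals of $B$ correspond bijectively to the tuples $(J_1,\dots,J_k)$, where $J_i$ is an ideal of $(E_i,V_i)$ and $\rho_1(J_1)=\dots=\rho_k(J_k)$.
\item[(iii)] The Hall $\pi_i$-subbrace of $B$ is isomorphic to the brace defined on $V_i$ by any Hall $\pi_i$-subgroup of $E_i$.
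\end{itemize}
\end{proposition}

\begin{proof}
Let $I$ be a normal subgroup of $G$, with projections $J_i\subseteq E_i$. The orbit $I\cdot 0$ maps equivariantly onto each $J_i\cdot 0$, so its size is divisible by the pairwise coprime numbers $|J_i\cdot 0|$. Hence
\begin{equation}\label{orbit}
I\cdot 0=(J_1\cdot 0)\times\dots\times(J_k\cdot 0).
\end{equation}
Each projection $G\longrightarrow E_i$ is onto, so $G$ is transitive on $V$ by (\ref{orbit}). Moreover $|G|=|H|\prod_i|\Ker\rho_i|=\prod_i|V_i|$. This proves (i).

By (\ref{orbit}), $I$ is an ideal if and only if every $J_i$ is an ideal. As the action is regular, $I$ is determined by $I\cdot 0$, and hence by the $J_i$. Conversely, a tuple as in (ii) is the tuple of projections of the normal subgroup $G\cap(J_1\times\dots\times J_k)$. This proves (ii).

The subgroup of $G$ corresponding to the left ideal $V_i$ acts on $V_i$ through its projection, which is a Hall $\pi_i$-subgroup $A$ of $E_i$. Let $S$ be the stabilizer of $0$ in $E_i$. Since $E_i=SA$, every Hall $\pi_i$-subgroup of $E_i$ is conjugate to $A$ under $S$. The elements of $S$ act as automorphisms of $V_i$, and (iii) follows.
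\end{proof}

\begin{definition}
A $p$-component $(E,V,\rho)$ is reduced if $V=[V,E]$ and $\Ker\rho$ contains no non-trivial ideal of $(E,V)$.
\end{definition}

Suppose that $H\neq 1$ and that a fibre product $B$ over $H$ is simple and non-trivial. Then each of its factors that belongs to a single prime is reduced. Indeed, $B^2=B$ gives the first condition. A non-trivial ideal contained in $\Ker\rho$, together with the trivial ideals of the other factors, would give a nonzero proper ideal of $B$.

We now consider families $(H,(\C_p)_{p\in\pi(H)})$, where $H\neq 1$ is solvable and $\C_p=(E_p,V_p,\rho_p)$ is a reduced $p$-component over $H$. An isomorphism of families consists of group isomorphisms $H\longrightarrow H'$, $E_p\longrightarrow E_p'$ and $V_p\longrightarrow V_p'$ that are compatible with the maps $\rho_p$ and with the actions.

\begin{theorem}\label{class}
The fibre product of such a family is simple if and only if
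\begin{itemize}
\item[{\rm (S1)}] $\bigcap_{p\in\pi(H)}\Sigma(\C_p)=\{1,H\}$.
\end{itemize}
Taking fibre products gives a bijection from the isomorphism classes of families that satisfy {\rm (S1)} and
\begin{itemize}
\item[{\rm (S2)}] $\bigcap_{q\in\pi(H)\setminus\{p\}}\rho_q(O_{q'}(E_q))=1$ for every $p\in\pi(H)$,
\end{itemize}
onto the isomorphism classes of non-trivial finite simple left braces. If $G$ is the multiplicative group of the brace, then $H\cong G/F(G)$ and $\pi(H)=\pi(G)$.
\end{theorem}

\begin{proof}
Let $B$ be the fibre product, with multiplicative group $G$. Since $B^2=B\neq 0$, it is non-trivial. Let $(J_p)$ be a tuple of ideals with common image $N$ in $H$. If $N=1$, then all $J_p$ are trivial, because the components are reduced. If $N=H$, then $J_p$ has $p$-power index, so $J_p=E_p$ by Lemma~\ref{basic}(iv). The first assertion now follows from Proposition~\ref{glue}(ii).

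The group $\bigoplus_{q\neq p}V_q$ is a $p'$-space for $G$, so the kernel of the action on it is $O_p(G)$. This kernel consists of the tuples in $G$ with $e_q\in O_{q'}(E_q)$ for all $q\neq p$. Hence the intersection in (S2) is the image of $O_p(G)$ in $H$. The kernel of $G\longrightarrow H$ is the nilpotent group $\prod_p\Ker\rho_p$. Thus (S2) says that this kernel equals $F(G)$. In that case the family is recovered from $B$ by
\begin{equation}\label{canon}
H=G/F(G),\qquad E_p=G\Big/\prod_{q\neq p}O_q(G),\qquad V_p=(B,+)/B_{p'}.
\end{equation}
This proves injectivity.

Now let $B$ be any non-trivial finite simple left brace, with multiplicative group $G$. Use (\ref{canon}) as a definition, for $p\in\pi(G)$. Left multiplication makes $V_p$ a $p$-space for $G$, on which $O_q(G)$ acts trivially for $q\neq p$. So we get $p$-components over $H$. The natural map from $G$ to the fibre product of the $E_p$ is injective, and it is onto by comparison of orders. Hence $B$ is the fibre product of these components.

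Suppose that some $p\in\pi(G)$ does not divide $|H|$. Then $\Ker\rho_p$ is transitive on $V_p$, so $B_p$ is an ideal by Proposition~\ref{glue}(ii). Hence $B=B_p$, which contradicts $B^2=B$. Therefore $\pi(H)=\pi(G)$. The components are reduced by the observation before the theorem, and (S1) and (S2) hold by what was proved above.
\end{proof}

Condition (S1) plays the role of the graph criterion of \cite[Theorem 2.6]{BCJO18}, but it needs no hypothesis on the Sylow subbraces. Note also that, once $H$ is fixed, there are no matched pair equations between different components.

\section{Constructions of ample components}\label{ample}

In this section $q$ is a fixed prime. We call a $q$-space or a $q$-component elementary if its abelian group is a vector space over $\F_q$.

It is not obvious that a given solvable group has any $q$-component over it. For $q$-groups this amounts to asking whether the group is a quotient of the multiplicative group of a brace of $q$-power order; the case of odd order and nilpotency class three was treated in \cite{CJO16}. We proceed one chief factor at a time. The next lemma uses a space of sections, as in the embedding theorem of Krasner and Kaloujnine \cite{KK}. The sections that take a given value at a point $v$ do not depend affinely on $v$. We repair this by passing to a free associative algebra, in the spirit of Higman's linearization of matrices \cite{Hig40}.

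\begin{lemma}\label{linear}
Let $M$ be an elementary abelian normal $q$-subgroup of a solvable group $X$. Suppose that $X/M$ has an elementary $q$-space $V$. Then there is an $\F_qX$-module $N$ such that $N\rtimes X$ has an elementary $q$-space.
\end{lemma}

\begin{proof}
The stabilizer of $0\in V$ in $X$ has the form $M\rtimes S$, where $S$ is a Hall $q'$-subgroup of $X$. Let $Y=X/S$ and define $\tau\colon Y\longrightarrow V$ by $\tau(gS)=g\cdot 0$. The group $M$ acts freely on $Y$, and its orbits are the fibres of $\tau$.

Regard $M$ as a module by conjugation. Let $F$ be the module of all functions $V\longrightarrow M$, with $(g\varphi)(v)=g\varphi(g^{-1}\cdot v)$. As an $\F_q[X/M]$-module it is induced from the $q'$-group $MS/M$, so it is projective. Let $\Omega$ be the set of sections $s\colon V\longrightarrow Y$ of $\tau$. The groups $F$ and $X$ act on $\Omega$ by
$$(s+\varphi)(v)=\varphi(v)s(v),\qquad (gs)(v)=g\,s(g^{-1}\cdot v).$$
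The action of $F$ is regular, and $g(s+\varphi)=gs+g\varphi$.

Let $t_1,\dots,t_n$ be coordinates on $V$, and let $R=\F_q\langle t_1,\dots,t_n\rangle$ be the free associative algebra on them. Denote by $R_d$ the span of the monomials of degree at most $d$. Then $R_1$ is the space of affine functions on $V$. The action $(ga)(v)=a(g^{-1}\cdot v)$ on $R_1$ fixes $1$, so it extends to an action on $R$ by algebra automorphisms that preserve each $R_d$. An element $r\in R$ can be evaluated at $v\in V$, and $(gr)(g\cdot v)=r(v)$. Put $d=n(q-1)+1$, so that every function $V\longrightarrow\F_q$ is represented by an element of $R_d$. Consider the $\F_q[X/M]$-modules
$$W=R_d\otimes M,\qquad N=(R_1/\F_q)\otimes R_{d-1}\otimes M,$$
and the epimorphism $\varepsilon\colon W\longrightarrow F$ given by $\varepsilon(r\otimes m)(v)=r(v)m$.

For $v\in V$ define a linear map $\mu_v\colon N\longrightarrow W$ by
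$$\mu_v\big((a+\F_q)\otimes r\otimes m\big)=(a-a(v))\,r\otimes m.$$
For fixed $x\in N$, the map $v\mapsto\mu_v(x)$ is affine. Moreover
\begin{equation}\label{mu}
g\,\mu_v(x)=\mu_{g\cdot v}(gx)\qquad(g\in X).
\end{equation}
The monomials of length at most $d$ in the elements $t_i-t_i(v)$ form a basis of $R_d$. Those of positive length form a basis of $\{r\in R_d\mid r(v)=0\}$, and each of them has a unique first factor. Consequently,
\begin{equation}\label{image}
\mu_v\mbox{ is injective, with image }\{w\in W\mid\varepsilon(w)(v)=0\}.
\end{equation}

Since $F$ is projective, we may identify the module $W$ with $F\oplus W_0$, where $W_0=\Ker\varepsilon$, so that $\varepsilon$ is the first projection. Put $Z=\Omega\times W_0$. Then $W$ acts regularly on $Z$ by translations, $X$ acts diagonally, and $g(z+w)=gz+gw$. For $z=(s,w_0)$ write $z(v)=s(v)\in Y$. We have
\begin{equation}\label{eval}
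(z+w)(v)=\varepsilon(w)(v)\,z(v),\qquad (gz)(g\cdot v)=g\,z(v).
\end{equation}
The choice of a point of $Z$ identifies $Z$ with $W$. In this way $V'=V\times Z$ becomes a vector space, and the maps
$$g\cdot(v,z)=(g\cdot v,\,gz),\qquad x\cdot(v,z)=(v,\,z+\mu_v(x))\qquad(g\in X,\ x\in N)$$
are affine. By (\ref{mu}) they define an action of $N\rtimes X$.

By (\ref{eval}), the map $V'\longrightarrow Y$ given by $(v,z)\mapsto z(v)$ is $X$-equivariant, and hence onto. Two pairs $(v,z)$ and $(v',z+w)$ have the same image if and only if $v=v'$ (apply $\tau$) and $\varepsilon(w)(v)=0$. Thus, by (\ref{image}), $N$ acts regularly on each fibre. It follows that $N\rtimes X$ is transitive on $V'$ and that $|V'|=|N|\,|Y|=|N\rtimes X|_q$.
\end{proof}

\begin{proposition}\label{cover}
There is an elementary $q$-component over every solvable group $H$.
\end{proposition}

\begin{proof}
We use induction on $|H|$. For $H=1$ take $E=1$ and $V=0$. Otherwise let $M$ be a minimal normal subgroup of $H$, and let $(E,V,\rho)$ be an elementary $q$-component over $H/M$. Put
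$$X=\{(e,h)\in E\times H\mid\rho(e)=hM\}.$$
The epimorphism $X\longrightarrow H$ has a $q$-group as kernel, and the kernel of $X\longrightarrow E$ is isomorphic to $M$. If $M$ is a $q'$-group, then $V$ is a $q$-space for $X$. If not, $M$ is an elementary abelian $q$-group, and Lemma~\ref{linear} gives a component with group $N\rtimes X$.
\end{proof}

Our second tool is a vector-valued form of the construction of Heged\H{u}s \cite{Heg}. For braces it is an instance of the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}, which was used to obtain simplicity in \cite{BCJO19,CJO20,CJO21}.

\begin{lemma}\label{quad}
Let $(E,V,\rho)$ be an elementary $q$-component over $H$. Let $W_1,W_2$ be $\F_qE$-modules, and let $\beta\colon W_1\times W_2\longrightarrow V$ be a bilinear map with $\beta(gx,gy)=\lambda_g(\beta(x,y))$. Then the formulas
\begin{eqnarray*}
g\cdot(x,y,v)&=&(gx,\ gy,\ g\cdot v),\\
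(a,b)\cdot(x,y,v)&=&(x+a,\ y+b,\ v+\beta(a,y)+\beta(x,b)+\beta(a,b)),
\end{eqnarray*}
for $g\in E$ and $(a,b)\in W_1\oplus W_2$, make $V'=W_1\oplus W_2\oplus V$ a $q$-space for $E'=(W_1\oplus W_2)\rtimes E$. This gives an elementary $q$-component over $H$.
\end{lemma}

\begin{proof}
The maps are affine. In the coordinates $x$, $y$ and $u=v-\beta(x,y)$ they become $(x,y,u)\mapsto(gx,gy,g\cdot u)$ and $(x,y,u)\mapsto(x+a,y+b,u)$. So they define a transitive action of $E'$, and $|V'|=|E'|_q$.
\end{proof}

The linear parts of these maps are $\lambda_g(x,y,v)=(gx,gy,\lambda_g(v))$ and
\begin{equation}\label{lin}
\lambda_{(a,b)}(x,y,v)=(x,\ y,\ v+\beta(a,y)+\beta(x,b)).
\end{equation}
In particular, $V$ is a submodule of $V'$ on which $\lambda_{(a,b)}$ is the identity. Also, the orbit of $0$ under the subgroup $E$ of $E'$ is $V$.

\begin{definition}
A $q$-component $(E,V,\rho)$ over $H$ is ample if it is elementary and reduced, and $|H:\rho(J)|$ is prime to $q$ for every ideal $J\neq 1$ of $(E,V)$.
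\end{definition}

\begin{theorem}\label{exist}
If a solvable group $H$ is not a $q$-group, then there is an ample $q$-component over $H$.
\end{theorem}

\begin{proof}
We start with an elementary $q$-component $(E_0,V_0)$ given by Proposition~\ref{cover}, and we apply Lemma~\ref{quad} twice. All the maps onto $H$ will be denoted by $\rho$.

First take the regular module $W_1=\F_qH$, the module $W_2=\Hom(W_1,V_0)$ and the map $\beta(x,\varphi)=\varphi(x)$. Call the resulting component $(E_1,V_1)$.

Since $H$ is not a $q$-group, it has a non-trivial simple module $D$ over $\F_q$. Let $Q=O^q(E_1)$ and
$$\Phi=[\Hom(D,V_1),Q].$$
This is an $E_1$-submodule of $\Hom(D,V_1)$. Apply Lemma~\ref{quad} to $(E_1,V_1)$, the modules $D$ and $\Phi$, and the evaluation map. We get a component $(E_2,V_2)$ with $V_2=D\oplus\Phi\oplus V_1$.

We claim that $V_2=[V_2,E_2]$. A $q$-group has no non-trivial simple module over $\F_q$, so $Q$ acts non-trivially on $D$. As $Q$ is normal, $[D,Q]=D$ and $[D^*,Q]=D^*$. The group $Q$ acts trivially on $\Hom(D,V_1)/\Phi$ and on $\Phi/[\Phi,Q]$, so it induces a $q$-group on $\Hom(D,V_1)/[\Phi,Q]$. Since $Q$ has no non-trivial $q$-quotient, this action is trivial. Hence $[\Phi,Q]=\Phi$. Thus $[V_2,E_2]$ contains $D\oplus\Phi$. By (\ref{lin}) it also contains
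$$V_1'=[V_1,E_1]+\sum_{\varphi\in\Phi}\varphi(D).$$
Suppose that a nonzero linear form $\xi$ on $V_1$ vanishes on $V_1'$. Then $\xi$ is $E_1$-invariant, so $\varphi\mapsto\xi\circ\varphi$ is an epimorphism of modules $\Hom(D,V_1)\longrightarrow D^*$. It maps $\Phi$ onto $[D^*,Q]=D^*$. But it maps $\Phi$ to zero, by the choice of $\xi$. This contradiction gives $V_1'=V_1$, and the claim follows.

Next, let $J$ be an ideal of $(E_2,V_2)$ with $\rho(J)\neq 1$. We claim that $|H:\rho(J)|$ is prime to $q$. Put $U=J\cdot 0$, and choose $j\in J$ with $h=\rho(j)\neq 1$. On the submodule $V_1=\F_qH\oplus W_2\oplus V_0$, the map $\lambda_j$ depends only on the image of $j$ in $E_1$. By the formulas for the linear parts, $\lambda_j(1,0,0)=(h,0,v)$ for some $v\in V_0$. Lemma~\ref{basic}(i) gives $(h-1,0,v)\in U$. Applying $\lambda_{(0,\varphi)}-\id$ for $\varphi\in W_2$, we obtain
$$(0,0,\varphi(h-1))\in U.$$
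Since $h-1\neq 0$ in $\F_qH$, these elements exhaust $V_0$. Therefore $E_0\cdot 0=V_0\subseteq J\cdot 0$. This means that $E_0\subseteq JS$, where $S$ is the stabilizer of $0$ in $E_2$. Hence $H=\rho(J)\rho(S)$, and the claim follows because $S$ is a $q'$-group.

By Lemma~\ref{basic}(ii), there is a largest ideal $J_0$ of $(E_2,V_2)$ contained in $\Ker\rho$. Put $E=E_2/J_0$ and $V=V_2/(J_0\cdot 0)$. By Lemma~\ref{basic}(iii), this is a $q$-component over $H$ in which every non-trivial ideal has a non-trivial image in $H$. The two claims show that it is ample.
\end{proof}

We can now prove the local-global principle.

\begin{theorem}\label{complete}
Let $H$ be a solvable group, and let $\pi$ be a set of primes that meets $\pi(H)$. Let $\C=(E,V,\rho)$ be a $\pi$-component over $H$ such that
\begin{itemize}
\item[(i)] $\Ker\rho$ contains no non-trivial ideal of $(E,V)$, and
\item[(ii)] $E$ is the only ideal of $(E,V)$ whose index is a $\pi$-number.
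\end{itemize}
For each $q\in\pi(H)\setminus\pi$ choose an ample $q$-component $\C_q$ over $H$. Then the fibre product of $\C$ and the $\C_q$ is a simple left brace.

In particular, for $p\in\pi(H)$, a $p$-component over $H$ is a factor of a non-trivial simple fibre product if and only if it is reduced.
\end{theorem}

\begin{proof}
The $\C_q$ exist by Theorem~\ref{exist}. Let $(J,(J_q))$ be a tuple of ideals with common image $N$ in $H$. If $N=1$, all these ideals are trivial. Suppose that $N\neq 1$. By ampleness, $|H:N|$ is a $\pi$-number, and hence so is $|E:J|$. Thus $J=E$ and $N=H$. Each $J_q$ now has $q$-power index, so it is the whole group by Lemma~\ref{basic}(iv). By Proposition~\ref{glue}(ii), the fibre product is simple.

A reduced $p$-component satisfies (i), and it satisfies (ii) by Lemma~\ref{basic}(iv). The resulting brace is non-trivial because $V=[V,E]\neq 0$. The converse was observed before Theorem~\ref{class}.
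\end{proof}

\section{Realisations of Sylow and Hall subbraces of simple braces}\label{real}

In this section we apply Theorem~\ref{complete} to several kinds of components. The first application is the main result of the paper.

\begin{theorem}\label{hall}
Let $A$ be a nonzero finite left brace and let $\pi=\pi(A)$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $A$ is isomorphic to a proper Hall subbrace of a finite simple left brace.
\item[(b)] There is an admissible subgroup $L$ of $\Aut(A,+)$ such that $[A,L]$ lies in no proper ideal of $A$.
\end{itemize}
Moreover, let $L$ be as in (b), and let $\omega$ be any finite set of primes that contains $\pi(L)$ and is disjoint from $\pi$. Then there is a simple left brace $B$ with $\pi(B)=\pi\cup\omega$ and $B_\pi\cong A$, such that the lambda action of $B_\omega$ on $B_\pi$ induces the group $L$, and the additive Sylow subgroups of $B_\omega$ are elementary abelian.
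\end{theorem}

\begin{proof}
Suppose that $B$ is simple and $A=B_\pi\neq B$. The solvable group $G=(B,\cdot)$ acts by affine maps on $(B,+)/B_{\pi'}$, which we identify with $(A,+)$. The subgroup $B_\pi$ acts by left multiplications. The subgroup $B_{\pi'}$ is the stabilizer of $0$, and it induces a $\pi'$-subgroup $L$ of $\Aut(A,+)$. The image of $G$ is $AL$, so $L$ is admissible.

Let $U$ be an ideal of $A$ that contains $[A,L]$. Then $U$ is $L$-invariant, so $G$ acts on $A/U$. Here $L$ acts trivially, and $A$ acts through the left multiplications of the quotient brace $A/U$. Hence $G$ induces a regular group on $A/U$, and the kernel of this action equals the stabilizer of zero, which is $U+B_{\pi'}$. Thus the left ideal $U+B_{\pi'}$ is normal in $G$. It is a nonzero ideal of $B$, and so $U=A$. This proves (b).

Conversely, let $L$ and $\omega$ be as in the statement. Note that $L\neq 1$, since $A\neq 0$. Put $H=AL\times C$, where $C$ is cyclic and its order is the product of the primes in $\omega\setminus\pi(L)$. Let $C$ act trivially on $(A,+)$. Then $(H,(A,+),\id)$ is a $\pi$-component over $H$, and condition (i) of Theorem~\ref{complete} is clear.

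To check (ii), let $J$ be an ideal whose index is a $\pi$-number, and let $U=J\cdot 0$. Then $L\subseteq J$, so $[A,L]\subseteq U$ by Lemma~\ref{basic}(i). The group $J\cap A$ is a Hall $\pi$-subgroup of $J$, so its orbit is $U$, and it is normal in $(A,\cdot)$. Therefore $U$ is an ideal of the brace $A$. By hypothesis $U=A$. Thus $|J|_\pi=|H|_\pi$, and $J=H$.

Theorem~\ref{complete} gives a simple left brace $B$ with $\pi(B)=\pi\cup\omega$, whose additive Sylow subgroups at the primes in $\omega$ are elementary abelian. The subgroup $B_\omega$ is the stabilizer of $0\in(A,+)$, so it induces $L$. By Proposition~\ref{glue}(iii) and its proof, an element of $L$ gives an isomorphism $A\longrightarrow B_\pi$, and this isomorphism normalizes $L$.
\end{proof}

\begin{corollary}\label{sylow}
Let $P$ be a nonzero left brace of order a power of $p$. Then $P$ is isomorphic to the Sylow $p$-subbrace of a non-trivial finite simple left brace if and only if
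$$P=P^2+[P,L]$$
for some admissible subgroup $L$ of $\Aut(P,+)$.
\end{corollary}

\begin{proof}
A finite simple left brace is non-trivial exactly when its order is not a prime power. The subgroup $P^2+[P,L]$ is an ideal that contains $[P,L]$. On the other hand, if a proper ideal $U$ contains $[P,L]$, then $(P/U)^2\neq P/U$, so $P^2+[P,L]\subseteq P^2+U\neq P$. Now apply Theorem~\ref{hall}.
\end{proof}

For small additive rank, the criterion involves precisely the automorphism groups considered in \cite[Problem 5.1]{BCJO18}. We use the following case of Theorem B of Hall and Higman \cite{HH}: in a finite solvable linear group $X$ in characteristic $p$ with $O_p(X)=1$, the minimal polynomial of an element of order $p$ has degree at least $p-1$.

\begin{corollary}\label{rank}
Let $P$ be a nonzero left brace of order a power of $p$, whose additive group has rank less than $p-1$. Then $P$ is isomorphic to a Sylow subbrace of a non-trivial finite simple left brace if and only if $\Aut(P,+,\cdot)$ has a solvable $p'$-subgroup with no nonzero fixed point on $P/P^2$.
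\end{corollary}

\begin{proof}
Let $L$ be admissible and put $\Gamma=PL$. Each composition factor of the $\Gamma$-module $(P,+)$ has dimension less than $p-1$. The group induced on it is irreducible, so it has no non-trivial normal $p$-subgroup. By the theorem just quoted, it is a $p'$-group. The elements of $\Gamma$ whose linear parts act trivially on all composition factors form a normal $p$-subgroup, which is therefore a Sylow $p$-subgroup. Thus $L$ normalizes $P$. Since $L$ fixes $0$, it consists of brace automorphisms.

Hence the admissible subgroups are exactly the solvable $p'$-subgroups of $\Aut(P,+,\cdot)$. By coprime action, such a group $L$ satisfies $[P/P^2,L]=P/P^2$ if and only if it has no nonzero fixed point on $P/P^2$. The result follows from Corollary~\ref{sylow}.
\end{proof}

\begin{example}{\rm
(1) Let $R=R_1\oplus\dots\oplus R_c$ be a nonzero finite graded ring of odd order that is generated by $R_1$. It is a left brace, with multiplication $a+b+ab$, and its brace ideals are its ring ideals. Multiplication by $(-1)^i$ on $R_i$ generates an admissible group $L$ of order $2$, and $R_1\subseteq[R,L]$. So $R$ is the Hall $2'$-subbrace of a finite simple left brace. This covers all nonzero trivial braces of odd order and, for odd $p$, all nonzero finite $\F_p$-algebras with zero cube.

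(2) Let $P\neq 0$ be a trivial brace of $2$-power order. By Corollary~\ref{sylow}, it is a Sylow subbrace of a non-trivial finite simple left brace if and only if some solvable group of odd order acts on $(P,+)$ with no nonzero fixed point. This happens exactly when no cyclic group occurs just once in a decomposition of $(P,+)$ into cyclic factors. Indeed, a factor that occurs just once gives a characteristic section of order $2$, and hence a nonzero fixed point. Otherwise $(P,+)$ is a direct sum of groups $(\Z/(2^i))^2$ and $(\Z/(2^i))^3$, which have fixed-point-free automorphisms of orders $3$ and $7$ respectively.

(3) Brace automorphisms do not suffice in general. The simple left brace of order $24$ constructed in \cite{B3} has no normal multiplicative Sylow subgroup, so its multiplicative group is $\sym_4$. Its Sylow $2$-subbrace has a dihedral multiplicative group of order $8$, and therefore has no non-trivial automorphism of odd order.}
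\end{example}

Next we determine the groups $H$ that appear in Theorem~\ref{class}.

\begin{theorem}\label{tops}
A finite group $H$ is isomorphic to $G/F(G)$, for the multiplicative group $G$ of some non-trivial finite simple left brace, if and only if $H$ is solvable and $|H|$ has at least two prime divisors.
\end{theorem}

\begin{proof}
The conditions are necessary because $\pi(H)=\pi(G)$, by Theorem~\ref{class}. Conversely, choose an ample component $\C_q=(E_q,V_q,\rho_q)$ over $H$ for every $q\in\pi(H)$. A non-trivial normal subgroup that belongs to every $\Sigma(\C_q)$ has index prime to $|H|$, so (S1) holds. The group $O_{q'}(E_q)$ is an ideal, since it fixes $0$, and the index of its image in $H$ is divisible by $q$. By ampleness it is trivial. Hence (S2) holds, and Theorem~\ref{class} applies.
\end{proof}

Since one ample component completes every reduced component at the other prime, simple braces with two prime divisors can be counted locally. We do this by exponentiating left-symmetric algebras (compare \cite{Rump14}) and counting trilinear forms, as Higman did with bilinear maps for $p$-groups \cite{Hig60}.

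\begin{theorem}\label{count}
Let $p$ be a prime with $p\equiv 1\pmod 3$. There is a positive integer $b$ such that, for every odd $n\geq 3$, there are at least
$$p^{(n-1)^3/12-n^2}$$
isomorphism classes of simple left braces of order $3^bp^n$.
\end{theorem}

\begin{proof}
Let $H=\Z/(p)\times\Z/(3)$. Fix an ample $3$-component over $H$, and let $3^b$ be the order of its abelian group. Write $n=2m+1$, and put
$$V=V_1\oplus V_2\oplus V_3,\qquad V_1=\F_p^m,\quad V_2=V_1^*,\quad V_3=\F_p.$$
Consider the trilinear forms $T=\sigma+\alpha$ on $V_1$, where $\sigma$ is symmetric and $\alpha$ is alternating in its last two arguments. They form a vector space of dimension
$$\binom{m+2}{3}+m\binom{m}{2}=\frac{2m^3+m}{3}\geq\frac{(n-1)^3}{12}.$$
For such a form define a bilinear product on $V$ by
$$x\circ y=T(x,y,-)\in V_2,\qquad x\circ\xi=\xi\circ x=\xi(x)\in V_3\qquad(x,y\in V_1,\ \xi\in V_2),$$
and $V_i\circ V_j=0$ for $i+j>3$. Then
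\begin{equation}\label{lsa}
u\circ(v\circ w)-v\circ(u\circ w)=(u\circ v-v\circ u)\circ w\qquad(u,v,w\in V).
\end{equation}
Indeed, it is enough to check this on $V_1$. There it reads $T(v,w,u)-T(u,w,v)=T(u,v,w)-T(v,u,w)$, which holds for both $\sigma$ and $\alpha$.

For $u\in V$ define an endomorphism of $V\oplus\F_p$ by $\ell_u(v,t)=(u\circ v+tu,0)$. By (\ref{lsa}), $[\ell_u,\ell_v]=\ell_{u\circ v-v\circ u}$. Any product of four of these maps is zero, and $p\geq 7$. By the Baker--Campbell--Hausdorff formula, the maps $\exp(\ell_u)$ form a group $P_T$. It acts by affine maps on $V\times\{1\}$, which we identify with $V$, and
$$\exp(\ell_u)\cdot 0=u+\tfrac12\,u\circ u+\tfrac16\,u\circ(u\circ u).$$
This is a bijective function of $u$, by the grading. So $P_T$ is regular. All the elements $u\circ v-v\circ u$ lie in $V_2$. Hence the map $\chi$ that sends $\exp(\ell_u)$ to the $V_3$-coordinate of $u$ is an epimorphism $P_T\longrightarrow\Z/(p)$.

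Let $\zeta\in\F_p^*$ have order $3$, and let $\theta$ act as $\zeta^i$ on $V_i$. It is an automorphism of $(V,\circ)$, so it normalizes $P_T$, and it preserves $\chi$. Put $E=P_T\rtimes\langle\theta\rangle$ and $\rho(g\theta^i)=(\chi(g),i)$. Then $(E,V,\rho)$ is a $p$-component over $H$.

We show that it is reduced. The linear part of $\exp(\ell_u)$ is the exponential of $v\mapsto u\circ v$. The map $\theta-\id$ is invertible on $V_1\oplus V_2$, and $V_3=V_1\circ V_2$. Hence $[V,E]=V$. Let $J\neq 1$ be an ideal contained in $\Ker\rho\subseteq P_T$, and let $U=J\cdot 0\neq 0$. The subspace $U$ is graded, because it is $\theta$-invariant. Taking logarithms shows that $V\circ U\subseteq U$. Since $V_1$ and $V_2$ are dual to each other, it follows that $V_3\subseteq U$. For $0\neq z\in V_3$ we have $\exp(\ell_z)\cdot 0=z$. As $P_T$ is regular, $\exp(\ell_z)\in J$. This contradicts $\chi(\exp(\ell_z))\neq 0$.

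By Theorem~\ref{complete} and Proposition~\ref{glue}(iii), the brace defined by $P_T$ is the Sylow $p$-subbrace of a simple left brace of order $3^bp^n$. The group $P_T$ determines the maps $\ell_u$, and hence the form $T$. Two such Sylow subbraces are isomorphic only if the groups $P_T$ are conjugate under $\GL(V)$, which has fewer than $p^{n^2}$ elements. The bound follows.
\end{proof}

Pyber \cite{Pyb} proved that there are at most $k^{(2/27+o(1))\mu^2}$ groups of order $k$, where $\mu$ is the largest exponent in the prime factorization of $k$ and $\mu\to\infty$. So there are at most $p^{(2/27+o(1))n^3}$ groups of order $3^bp^n$. Since $1/12>2/27$, for all large odd $n$ there are more simple left braces of this order than there are groups.

In the other direction, a left brace of order $k$ is given by one of at most $k$ abelian groups, together with at most $\log_2k$ elements of its holomorph, a group of order at most $k^{1+\log_2k}$. Combined with Theorem~\ref{count}, this shows that the logarithm of the number of simple left braces of order at most $x$ lies between two positive multiples of $(\log x)^3$, for all large $x$.

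\section{Comments and questions}\label{comments}

The sufficiency in Theorem~\ref{hall} does not depend on the commutativity of $(A,+)$.

\begin{remark}{\rm
Allow a $\pi$-space $V$ to be any finite group, and require the orbit $J\cdot 0$ of an ideal to be a $\lambda$-invariant normal subgroup of $V$. Regular subgroups of $\Hol(V)$ now give skew left braces \cite{GV}. The proofs of Lemma~\ref{basic}(i), of Proposition~\ref{glue}, of the first part of Theorem~\ref{complete} and of the implication from (b) to (a) in Theorem~\ref{hall} remain valid, with $-v+\lambda_j(v)$ in place of $\lambda_j(v)-v$. The ample components are the same as before. Thus a nonzero finite skew left brace $A$ that satisfies (b) is a Hall subbrace of a finite simple skew left brace, whose additive group is the direct product of $(A,+)$ and an abelian group.

For instance, let $A$ be the trivial skew brace on a non-trivial finite relatively free $p$-group, with $p$ odd, and let $L$ be generated by the automorphism that inverts the free generators. We obtain finite simple skew left braces whose additive groups are nilpotent of any prescribed class. Examples of class two were recently constructed by Damele \cite{Dam}.}
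\end{remark}

By Theorems~\ref{class} and~\ref{complete}, what remains of the classification of finite simple left braces is the description of the reduced components, a question about one prime at a time. Theorem~\ref{count} shows that there are very many of them, even over a cyclic group. An asymptotic answer may be within reach.

\begin{problem}
Fix a solvable group $H$ that is not a $p$-group, where $p\in\pi(H)$. Determine the growth of the number of reduced $p$-components $(E,V,\rho)$ over $H$ with $|V|=p^n$. In particular, is the constant $1/12$ in Theorem~\ref{count} best possible?
\end{problem}

The components produced in Section~\ref{ample} are very large. For this reason our results do not settle the question of the possible orders of simple left braces, raised in \cite[Problem 5.2]{BCJO18}. The following is a local form of that question.

\begin{problem}
Given a prime $q$ and a solvable group $H$ that is not a $q$-group, determine the dimensions of the ample $q$-components over $H$.
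\end{problem}

\begin{thebibliography}{99}
\itemsep=-2pt
\bibitem{B3} D. Bachiller, Extensions, matched products, and simple braces, J. Pure Appl. Algebra 222 (2018), 1670--1691.
\bibitem{BCJ} D. Bachiller, F. Ced\'o and E. Jespers, Solutions of the Yang-Baxter equation associated with a left brace, J. Algebra 463 (2016), 80--102.
\bibitem{BCJO18} D. Bachiller, F. Ced\'o, E. Jespers and J. Okni\'nski, Iterated matched products of finite braces and simplicity; new solutions of the Yang-Baxter equation, Trans. Amer. Math. Soc. 370 (2018), 4881--4907; arXiv:1610.00477.
\bibitem{BCJO19} D. Bachiller, F. Ced\'o, E. Jespers and J. Okni\'nski, Asymmetric product of left braces and simplicity; new solutions of the Yang-Baxter equation, Commun. Contemp. Math. 21 (2019), 1850042.
\bibitem{Byott} N. P. Byott, On a family of simple skew braces, J. Algebra Appl. 25 (2026), 2650230.
\bibitem{CV} R. Cascella and L. Vendramin, A note on IYB groups, arXiv:2612.11565.
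\bibitem{CCS} F. Catino, I. Colazzo and P. Stefanelli, Regular subgroups of the affine group and asymmetric product of radical braces, J. Algebra 455 (2016), 164--182.
\bibitem{CR} F. Catino and R. Rizzo, Regular subgroups of the affine group and radical circle algebras, Bull. Aust. Math. Soc. 79 (2009), 103--107.
\bibitem{CJO14} F. Ced\'o, E. Jespers and J. Okni\'nski, Braces and the Yang-Baxter equation, Commun. Math. Phys. 327 (2014), 101--116.
\bibitem{CJO16} F. Ced\'o, E. Jespers and J. Okni\'nski, Nilpotent groups of class three and braces, Publ. Mat. 60 (2016), 55--79.
\bibitem{CJO20} F. Ced\'o, E. Jespers and J. Okni\'nski, An abundance of simple left braces with abelian multiplicative Sylow subgroups, Rev. Mat. Iberoam. 36 (2020), 1309--1332.
\bibitem{CJO21} F. Ced\'o, E. Jespers and J. Okni\'nski, Every finite abelian group is a subgroup of the additive group of a finite simple left brace, J. Pure Appl. Algebra 225 (2021), 106476.
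\bibitem{Dam} M. Damele, Inverse Baer deformations and finite simple skew braces of nilpotent type, arXiv:2609.24640.
\bibitem{Dr} V. G. Drinfeld, On some unsolved problems in quantum group theory, Quantum Groups, Lecture Notes Math. 1510, Springer-Verlag, Berlin, 1992, 1--8.
\bibitem{Eis} F. Eisele, On the IYB-property in some solvable groups, Arch. Math. 101 (2013), 309--318.
\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, Set-theoretical solutions to the quantum Yang-Baxter equation, Duke Math. J. 100 (1999), 169--209.
\bibitem{GV} L. Guarnieri and L. Vendramin, Skew braces and the Yang-Baxter equation, Math. Comp. 86 (2017), 2519--2534.
\bibitem{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, Proc. London Math. Soc. (3) 6 (1956), 1--42.
\bibitem{Heg} P. Heged\H{u}s, Regular subgroups of the affine group, J. Algebra 225 (2000), 740--742.
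\bibitem{Hig40} G. Higman, The units of group-rings, Proc. London Math. Soc. (2) 46 (1940), 231--248.
\bibitem{Hig60} G. Higman, Enumerating $p$-groups. I: Inequalities, Proc. London Math. Soc. (3) 10 (1960), 24--30.
\bibitem{KK} M. Krasner and L. Kaloujnine, Produit complet des groupes de permutations et probl\`eme d'extension de groupes III, Acta Sci. Math. (Szeged) 14 (1951), 69--82.
\bibitem{Pyb} L. Pyber, Enumerating finite groups of given order, Ann. of Math. (2) 137 (1993), 203--220.
\bibitem{Rump} W. Rump, Braces, radical rings, and the quantum Yang-Baxter equation, J. Algebra 307 (2007), 153--170.
\bibitem{Rump14} W. Rump, The brace of a classical group, Note Mat. 34 (2014), 115--144.
\bibitem{Rump19} W. Rump, Construction of finite braces, Ann. Comb. 23 (2019), 391--416.
\bibitem{Smok} A. Smoktunowicz, A note on set-theoretic solutions of the Yang-Baxter equation, J. Algebra 500 (2018), 3--18.
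\end{thebibliography}

\end{document}
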